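# The exact spectrum of gravitational waves induced by box-shaped and binned curvature spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate in closed form the gravitational-wave (GW) background induced during radiation domination by a box-shaped curvature power spectrum. The result is exact for every width and every wavenumber, including the resonance, and consists of finitely many logarithms, dilogarithms and trilogarithms with explicit coefficients. We obtain it by writing the kernel as a total derivative, which reduces the convolution to the values of two functions at the vertices of a polygon. The same two functions give the signal of any piecewise-constant curvature spectrum. For a narrow box we derive an overlap factor with the correct infrared amplitude. For a broad box we show that the two edge functions combine additively at all $k\le k_+-k_-$. We also obtain a closed form for the scale-invariant amplitude, $C_{\rm SI}=0.82224356\ldots$, previously known from numerical integration.

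## 1 Introduction

Scalar perturbations generate gravitational waves (GWs) at second order when they re-enter the horizon [1, 2]. The resulting background probes the curvature power spectrum on small scales and accompanies the formation of primordial black holes [3, 4]. It is therefore a target for both pulsar timing arrays and space interferometers.

In the radiation era the time integral in the GW spectrum is known analytically [5, 6], and a double integral over momenta remains. That integral is trivial for a monochromatic source, and analytic approximations exist for lognormal [7] and broken power-law [8] peaks. The box, or top-hat, spectrum was introduced in this context by Saito and Yokoyama [9]. It is one of the NANOGrav templates [10], and sums of boxes underlie the model-independent reconstruction proposed for LISA [11].

Two recent works treat the box in detail. Terada [12] regarded the radiation-era integral as too complicated to perform analytically, and gave asymptotic forms and Padé-like fits. Chen and Liu [13] approximated a narrow box by the monochromatic result times a geometric factor. They approximated a broad box by a product of two edge functions, which must themselves be integrated numerically or fitted. Their narrow formula diverges at the resonance, and they report errors of 18% at half-width $\Delta=0.1$ even away from it. For their broad formula they report 80% at $\Delta=0.5$ and 5% at $\Delta=1$.

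In this paper we perform the integral exactly. The main result, Eqs. (4.17) and (4.18), covers both regimes and all intermediate widths, and extends to any number of bins. The tools are classical polylogarithm integrals [14] and a reduction by parts of the kind used for Feynman integrals [15]. The new ingredients are an explicit primitive of the GW kernel and its explicit integration along the boundary.

Section 2 puts the kernel in a convenient form, and Sec. 3 reduces every binned spectrum to one function of two variables. Section 4 computes that function. Sections 5 and 6 treat narrow and broad boxes, and Sec. 7 summarises. Appendix A lists the polynomial coefficients, and Appendix B evaluates the integrals needed for the plateau.

## 2 Scalar-induced gravitational waves in the radiation era

For Gaussian curvature perturbations, the oscillation-averaged sub-horizon spectrum is [5, 6]

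$$\Omega_{\rm GW}(k)=\iint_{\mathcal T}du\,dv\;T(u,v)\,\mathcal P_{\mathcal R}(ku)\,\mathcal P_{\mathcal R}(kv),\tag{2.1}$$

where $\mathcal T=\{u+v\ge1,\ |u-v|\le1\}$ is the momentum triangle and

$$T=\frac{3\,[4v^2-(1+v^2-u^2)^2]^2(u^2+v^2-3)^2}{1024\,u^8v^8}\left\{\left[(u^2+v^2-3)\ln\left|\frac{3-(u+v)^2}{3-(u-v)^2}\right|-4uv\right]^2+\pi^2(u^2+v^2-3)^2\,\Theta(u+v-\sqrt3)\right\}.\tag{2.2}$$

We use the variable $y$ of the Legendre-function form of the kernel [4, 16], which differs from the $y$ of Ref. [13]. Define

$$y=\frac{u^2+v^2-3}{2uv},\qquad \mu=\frac{u^2+v^2-1}{2uv},\qquad w=\frac{uv}{3},\qquad t=\frac vu,\qquad \lambda=\ln|t|,\tag{2.3}$$

together with $X=t+1/t$ and $S=t-1/t$. These satisfy $\mu=(X+y)/3$ and $1/w=X-2y=3(\mu-y)$. On $\mathcal T$ we have $y<1$ and $|\mu|\le1$, and the resonance $u+v=\sqrt3$ lies at $y=-1$.

Next set

$$Q(y)=\tfrac12\ln\left|\frac{1+y}{1-y}\right|,\qquad N=Q^2+\frac{\pi^2}{4}\Theta(1-|y|),\qquad W=y^4N-2y^3Q+y^2 .\tag{2.4}$$

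When $Q$ has no argument it means $Q(y)$. The kernel is then $T=3(1-\mu^2)^2W$. Since $d\ln u\wedge d\ln v=w\,dy\wedge d\lambda$,

$$T\,du\wedge dv=\frac{(1-\mu^2)^2}{(\mu-y)^2}\,W(y)\;dy\wedge d\lambda .\tag{2.5}$$

Throughout, $\mathrm{Li}_n$ denotes the real part of the polylogarithm at a real argument. Thus $d\,\mathrm{Li}_2(z)=-\ln|1-z|\,d\ln|z|$ and $d\,\mathrm{Li}_3(z)=\mathrm{Li}_2(z)\,d\ln|z|$, and no branch has to be chosen.

## 3 The logarithmic box

Let $\mathcal P_{\mathcal R}$ equal $\mathcal A_{\mathcal R}/(2\Delta)$ between $k_-=k_*e^{-\Delta}$ and $k_+=k_*e^{\Delta}$, and vanish elsewhere. We write $a=k_-/k$, $b=k_+/k$ and $\widehat\omega=(2\Delta/\mathcal A_{\mathcal R})^2\,\Omega_{\rm GW}$. In terms of the corner function

$$F(a,b)=\iint_{\mathcal T\cap\{u\ge a,\ v\ge b\}}T\,du\,dv,\tag{3.1}$$

which is symmetric and continuous, the box gives

$$\widehat\omega=F(a,a)+F(b,b)-2F(a,b).\tag{3.2}$$

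More generally, a binned spectrum with jumps $J_i$ at wavenumbers $k_i$ is $\mathcal P_{\mathcal R}(q)=\sum_iJ_i\,\Theta(q-k_i)$. It induces

$$\Omega_{\rm GW}(k)=\sum_{i,j}J_iJ_j\,F(k_i/k,\,k_j/k).\tag{3.3}$$

It therefore suffices to compute $F$.

## 4 Exact evaluation

### 4.1 The kernel as a total derivative

Dividing $(1-\mu^2)^2$ by $(\mu-y)^2$ gives

$$\frac{(1-\mu^2)^2}{(\mu-y)^2}=9(1-y^2)^2w^2-12y(1-y^2)w+\frac{X^2+8yX+34y^2-18}{9}.$$

In the coordinates $(y,\lambda)$ we have $\partial_yw=2w^2$ and $\partial_\lambda(Sw)=4(1-y^2)w^2-2yw$. Hence

$$\frac{(1-\mu^2)^2}{(\mu-y)^2}=\partial_\lambda\nu+\frac{34y^2-16}{9}-\frac{15}{2}\,y(1-y^2)\,w,\qquad \nu=S\left[\frac94(1-y^2)w+\frac{X+16y}{18}\right].\tag{4.1}$$

The first term contributes $d(-\nu W\,dy)$ to Eq. (2.5). To integrate the other two, introduce

$$f_1=W,\qquad f_2=y^2W,\qquad f_3=y^4W,$$

$$f_4=16(y^2+2)N-5y(6y^2+13)Q+30y^2+19,\qquad f_5=(85y^2-27)\left[\frac{(1+y^2)Q}{y}-1\right],$$

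$$K=\frac{12f_1-60f_2+f_4}{112},\qquad M=\frac{y\,(170f_2-112f_1+f_5)}{315}.\tag{4.2}$$

We also need three dilogarithm arguments,

$$\phi_1=\frac{2}{1-y},\qquad \phi_2=\frac{(u-v)^2}{3},\qquad \phi_3=\frac{(u+v)^2}{3},$$

and we abbreviate $D=\mathrm{Li}_2(\phi_1)$.

With primes denoting $d/dy$, away from $y=\pm1$ we have

$$Q'=\frac1{1-y^2},\qquad N'=\frac{2Q}{1-y^2},\qquad (N+D)'=-\frac{2yQ}{1-y^2}.$$

Comparing the coefficients of $N$, $Q$ and $1$ then shows that

$$\left[M+\tfrac{58}{315}(N+D)\right]'=\frac{34y^2-16}{9}\,W,\qquad 2\left[(1-y^2)K'-yK\right]=-\frac{15}{2}\,y(1-y^2)W-\frac{Q}{56}.\tag{4.3}$$

The first identity integrates the second term of Eq. (4.1). The second identity is used with the one-form

$$\vartheta=w\left[S\,dy+2(1-y^2)\,d\lambda\right],\qquad d(K\vartheta)=2w\left[(1-y^2)K'-yK\right]dy\wedge d\lambda .$$

It integrates the third term of Eq. (4.1), up to a remainder $\tfrac1{56}wQ\,dy\wedge d\lambda$.

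This remainder is also exact. We have $2Q=\ln|1-\phi_3|-\ln|1-\phi_2|$ and $d\ln|u\pm v|\wedge d\lambda=d\ln u\wedge d\ln v$, so that

$$d\left\{[\mathrm{Li}_2(\phi_2)-\mathrm{Li}_2(\phi_3)]\,d\lambda\right\}=4wQ\,dy\wedge d\lambda .$$

Collecting the pieces, we find $T\,du\wedge dv=d\theta$ with

$$\boxed{\;\theta=-\nu W\,dy+K\vartheta+\left(M+\tfrac{58}{315}N+\mathcal F\right)d\lambda\;}\tag{4.4}$$

where

$$\mathcal F=\sum_{j=1}^3h_j\,\mathrm{Li}_2(\phi_j),\qquad (h_1,h_2,h_3)=\left(\tfrac{58}{315},\ \tfrac1{224},\ -\tfrac1{224}\right).$$

Three properties of $\theta$ are needed for Stokes' theorem.

*The resonance contributes no boundary term.* In $M+\frac{58}{315}N$, the coefficients of $N$ and $Q$ are $(170y^7-112y^5+58)/315$ and $(-340y^6+309y^4+58y^2-27)/315$. Both vanish at $y=-1$. The $d\lambda$ component of $\theta$ is therefore continuous there, and the $dy$ component is $O(\ln^2|1+y|)$. If we excise the strip $|1+y|<\eta$, the contributions of its two sides cancel as $\eta\to0$. The integrals along edges that cross the strip converge.

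*Infinity contributes no boundary term.* Close $\mathcal T$ along $y=1-\eta$. On this curve $w(1-y)\le\frac12$, the $d\lambda$ component is $O(\ln^2\eta)$, and $\lambda$ spans an interval of length $O(\eta^{1/2})$.

*The form is odd under two reflections.* It changes sign under $u\leftrightarrow v$. For $|y|>1$ it also changes sign under $u\to-u$. This map reverses $y$, $t$ and $w$ and exchanges $\phi_2$ with $\phi_3$, while $K$ is even in $y$ and both $M$ and $N+D$ are odd.

Because of these reflections, we need to integrate $\theta$ only along lines of constant $u$ and along the line $v=u+1$.

### 4.2 Two trilogarithmic primitives

Parametrise either line by $t$, and put $\epsilon=\sqrt3/u$. On the first line $\epsilon$ is constant, and on the second $\epsilon=\sqrt3\,(t-1)$. In both cases the four functions

$$A_{1,2}=1+t\mp\epsilon,\qquad A_{3,4}=1-t\mp\epsilon$$

are affine in $t$. The arguments factorise as

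$$\phi_1=-\frac{4t}{A_3A_4},\qquad \phi_{2,3}=\frac{(1\mp t)^2}{\epsilon^2},\qquad 1-\phi_1=\frac{A_1A_2}{A_3A_4},\qquad 1-\phi_2=-\frac{A_3A_4}{\epsilon^2},\qquad 1-\phi_3=-\frac{A_1A_2}{\epsilon^2}.\tag{4.5}$$

Of the $A_i$, only $A_1$ can vanish on the segments we use. Its root $t_r$ marks the resonance.

Let $[f,g,h]$ denote a primitive of $\ln|f|\,\ln|g|\,d\ln|h|$. It is additive under multiplication in each slot and symmetric in the first two. It is therefore enough to give it for affine or constant $A,A'$ and for $h=t-c$. Following the classical method [14], we use $2\ln|A|\ln|A'|=\ln^2|A|+\ln^2|A'|-\ln^2|A/A'|$ to obtain

$$[A,A',t-c]=\tfrac12\Big(\{A\}_c+\{A'\}_c-\{A/A'\}_c\Big),\qquad \{z\}_c=\Lambda\big(z(t),z(c)\big)-\Lambda\big(z(t),z(\infty)\big),\tag{4.6}$$

$$\Lambda(z,z_0)=\ln^2|z|\,\ln\left|1-\frac z{z_0}\right|+2\ln|z|\,\mathrm{Li}_2\!\left(\frac z{z_0}\right)-2\,\mathrm{Li}_3\!\left(\frac z{z_0}\right).\tag{4.7}$$

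The degenerate cases are $\Lambda(z,0)=\frac13\ln^3|z|$ and $\Lambda(z,\infty)=0$, with $\{z\}_c=\ln^2|z|\ln|t-c|$ when $z$ is constant. To verify Eq. (4.6), note that $\partial_z\Lambda=\ln^2|z|/(z-z_0)$, and that $[z-z(c)]/[z-z(\infty)]\propto t-c$ for a Möbius function $z(t)$.

Whenever $A_1$ occurs we place it in the first slot. Then $z$ never passes through infinity, and the primitive is continuous at $t_r$.

Using $2Q=\ln|1-\phi_1|$ and one integration by parts, we obtain

$$\mathcal I\equiv\int N\,d\lambda=\tfrac14[1-\phi_1,\,1-\phi_1,\,t]+\frac{\pi^2}{4}\,\Theta(1-|y|)\ln\left|\frac t{t_r}\right|,\tag{4.8}$$

$$\mathcal J\equiv\int\mathcal F\,d\lambda=\mathcal F\ln|t|+\sum_{j=1}^3h_j\,[1-\phi_j,\,t,\,\phi_j].\tag{4.9}$$

At a zero $t=c$ of $\phi_2$ or $\phi_3$, the divergent logarithms in Eq. (4.9) cancel because $\ln|1-\phi_j|$ vanishes there. The value at such a point follows by replacing $\ln|t-c|$ with $0$ and $\ln|1-z/z(c)|$ with $\ln|z'(c)/z(c)|$, where $z'=dz/dt$.

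### 4.3 Lines of constant $u$

Let a dot denote $d/d\lambda$. Define $m=1-\epsilon^2=1-3/u^2$ and $Y=t-y$, and assume for now that $m\ne0$. Then

$$\dot y=Y,\qquad \dot Y=y,\qquad Y^2=y^2-m,\qquad \frac1t=\frac{y-Y}{m},\qquad \vartheta=(Y+2y)\,d\lambda .$$

Substituting in Eq. (4.1) gives $\nu=\nu_e+yY\nu_o$. With $r=(8m+1)/(9m^2)$,

$$\nu_e=\tfrac94(1-y^2)-\tfrac32u^2(1-y^2)^2+\frac{1-m^2}{18m}+(1-r)y^2,\qquad \nu_o=\tfrac32u^2(1-y^2)+1+r .$$

The one-form becomes

$$\theta=(K-\nu_eW)\,dy+\left[2K+\frac My-(y^2-m)\nu_oW\right]dY+\left(\tfrac{58}{315}N+\mathcal F\right)d\lambda .$$

Its first two terms equal $\sum_if_i\,(\alpha_i\,dy+\beta_i\,dY)$, with the following coefficients.

| $i$ | $\alpha_i$ | $\beta_i$ |
|---|---|---|
| 1 | $\frac32u^2-\frac{15}{7}+\frac{m^2-1}{18m}$ | $\frac32u^2-\frac{394}{105}+m+\frac1{9m}$ |
| 2 | $-3u^2+\frac57+r$ | $-3u^2+\frac{187}{63}-r$ |
| 3 | $\frac32u^2$ | $\frac32u^2$ |
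| 4 | $\frac1{112}$ | $\frac1{56}$ |
| 5 | $0$ | $\frac1{315}$ |

Three further functions suffice to integrate these terms. With $\chi_2(z)=\frac12[\mathrm{Li}_2(z)-\mathrm{Li}_2(-z)]$ and $\xi=(t+\epsilon-1)/(t+\epsilon+1)$, they are

$$\bar Q=Q\!\left(\frac Y\epsilon\right),\qquad \Psi=\chi_2\!\left(\frac{\epsilon-1}{t}\right)-\chi_2\!\left(\frac{\epsilon+1}{t}\right),\qquad \Gamma=N+\mathrm{Li}_2\!\left(\frac{\epsilon-1}{\epsilon\,\xi}\right)+\mathrm{Li}_2\!\left(\frac{(\epsilon+1)\,\xi}{\epsilon}\right).\tag{4.10}$$

The two dilogarithms in $\Gamma$ have combined derivative $2Q\,\dot\xi/\xi=2Q\,(\epsilon-Y)/(1-y^2)$. Hence

$$\dot{\bar Q}=\frac{\epsilon\,y}{1-y^2},\qquad \dot\Psi=Q,\qquad \dot\Gamma=\frac{2\epsilon\,Q}{1-y^2}.$$

For each $i$, Appendix A lists polynomials $p_2,p_1,p_0$ in $y$ and a constant $\gamma$, all polynomial in $m$. It also verifies that

$$V_i=Y\,(p_2N+p_1Q+p_0)-\epsilon\,p_2(1)\,\Gamma-\epsilon\,p_1(1)\,\bar Q+\gamma\,\Psi,\tag{4.11}$$

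$$U_i=\Big[\,y\,(p_2N+p_1Q+p_0)+p_2(1)\,(N+D)-p_1(1)\,Q\,\Big]_{m=0}\tag{4.12}$$

satisfy $dV_i=f_i\,dY$ and, for $i\le4$, $dU_i=f_i\,dy$. In Eq. (4.12), $m$ is set to zero only in the polynomial coefficients.

Both functions are continuous at the resonance. There $y=-1$ and $Y=\epsilon$, the polynomial $p_2$ is even, $p_1$ is odd, and $Q+\bar Q$ is regular. A continuous primitive of $\theta$ at fixed $u$ is therefore

$$g(u,v)=\sum_{i=1}^4\alpha_iU_i+\sum_{i=1}^5\beta_iV_i+\tfrac{58}{315}\,\mathcal I+\mathcal J .\tag{4.13}$$

### 4.4 The sides of the triangle

On the line $v=u+1$ we have $\mu=1$. The range $t>1$ is the upper side of $\mathcal T$. The range $t<0$ is the image of the side $u+v=1$ under $u\to-u$. Along this line

$$y=3-X,\qquad \dot y=-S,\qquad \dot S=3-y,\qquad S^2=(1-y)(5-y).$$

It follows that $w=1/[3(1-y)]$, $\nu=S(11+19y)/12$ and $\vartheta=(y-1)\,d\lambda$, so

$$\theta=\left[\frac{(1-y)(5-y)(11+19y)}{12}\,W-(1-y)K+M+\tfrac{58}{315}N+\mathcal F\right]d\lambda .\tag{4.14}$$

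Let $\rho=2-\sqrt3$ and $x=(1+t)/\epsilon$, which exceeds $-1$ on both ranges. Define

$$\Psi_b=\tfrac12\mathrm{Li}_2\!\left(\frac1{\rho t}\right)+\tfrac12\mathrm{Li}_2\!\left(\frac\rho t\right)-\mathrm{Li}_2\!\left(\frac1t\right),\qquad \Gamma_b=N-\tfrac12\ln^2[3(1+x)]+\mathrm{Li}_2\!\left(\frac{1+x}{2}\right).\tag{4.15}$$

Since $2Q=\ln|\frac32(1-x^2)|$, their derivatives and that of $Q(x)$ are

$$\dot\Psi_b=Q,\qquad \frac{dQ(x)}{d\lambda}=\frac{\sqrt3}{1+y},\qquad \dot\Gamma_b=-\frac{2\sqrt3\,Q}{1+y}.$$

With the polynomials $q_2,q_1,q_0$ of Appendix A, a primitive of Eq. (4.14) is

$$B(t)=\frac{S\,(q_2N+q_1Q+q_0)}{1058400}+\frac{62228\sqrt3}{11025}\,\Gamma_b+\frac{11933\sqrt3}{10584}\,Q(x)+\frac{146989}{132300}\,\Psi_b+\frac{2362}{315}\,\mathcal I+\mathcal J .\tag{4.16}$$

It is continuous on $t>1$ and on $t<0$. The limit $B(1)\equiv B(1^+)$ is finite because the bracket in Eq. (4.14) is $O(\ln^2(t-1))$.

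### 4.5 A formula for all widths and wavenumbers

We now follow the boundary of the region in Eq. (3.1) counterclockwise, for $a,b>0$.

1. We come in from infinity along the upper side, as far as $u=\max(a,b-1)$.
2. We descend along $u=a$ from $v=a+1$ to $\bar v=\min\{a+1,\ \max(b,|a-1|)\}$. This segment may be empty.
3. If $a+b<1$, we continue along $u+v=1$. We split this piece at $u=v=\frac12$ and use the reflection $u\to-u$.

The rest of the boundary is the mirror image of these pieces with $a$ and $b$ exchanged. Stokes' theorem gives

$$\boxed{\begin{aligned}F(a,b)&=E(a,b)+E(b,a),\\[2pt] E(a,b)&=g(a,\bar v)-g(a,a+1)+B\!\left(1+\frac1{\max(a,\,b-1)}\right)-B(1)\\&\quad+\Theta(1-a-b)\left[B\!\left(1-\frac1a\right)-B(-1)\right].\end{aligned}}\tag{4.17}$$

When $a$ or $b$ equals $\sqrt3$, individual coefficients in $g$ are singular. Since $F$ is continuous, its value there is the limit of Eq. (4.17).

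The box spectrum is thus, for all $\Delta>0$ and $k>0$,

$$\boxed{\;\Omega_{\rm GW}(k)=\frac{\mathcal A_{\mathcal R}^2}{2\Delta^2}\Big[E(a,a)+E(b,b)-E(a,b)-E(b,a)\Big].\;}\tag{4.18}$$

Inserting Eq. (4.17) into Eq. (3.3) gives the signal of any binned spectrum. The constant $B(1)$ cancels from Eq. (4.18), and from Eq. (3.3) whenever $\sum_iJ_i=0$.

## 5 Narrow box

For $k_+-k_-\le k\le2k_-$, the square $[a,b]^2$ lies inside $\mathcal T$. Equation (4.18) then reduces to four terms,

$$\widehat\omega=2\,\big[g(a,a)+g(b,b)-g(a,b)-g(b,a)\big].\tag{5.1}$$

For a narrow box this range contains the dip at $k\simeq\sqrt{2/3}\,k_*$ and the resonance at $k\simeq2k_*/\sqrt3$. Equation (5.1) gives the full, finite line shape of both.

For $k\le\min(k_+-k_-,\,2k_-)$ one has instead

$$\widehat\omega=2\left[g(a,a)-g(a,a+1)+g(b,b)-g(b,b-1)+B\!\left(\frac{a+1}{a}\right)-B\!\left(\frac{b}{b-1}\right)\right].\tag{5.2}$$

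The infrared crossover between these two expressions has a simple limit. Let $\Delta\to0$ at fixed $\varkappa=k/(k_+-k_-)$. Then $u$ and $v$ diverge, while $\ln[3-(u-v)^2]$ stays bounded on $\mathcal T$. The ratio of $uvT$ to its value at the centre of the box therefore tends uniformly to $[1-(u-v)^2]^2$.

In the same limit, the variable $z=\varkappa|u-v|$ has density $2(1-z)$ on $[0,1]$. Relative to the monochromatic spectrum $\Omega_\delta$,

$$\frac{\Omega_{\rm GW}}{\Omega_\delta}\;\longrightarrow\;2\int_0^{\min(1,\varkappa)}(1-z)\left(1-\frac{z^2}{\varkappa^2}\right)^2dz=\begin{cases}\dfrac{16}{15}\varkappa-\dfrac{\varkappa^2}{3},&\varkappa\le1,\\[8pt]1-\dfrac1{3\varkappa^2}+\dfrac1{15\varkappa^4},&\varkappa\ge1.\end{cases}\tag{5.3}$$

The geometric factor of Ref. [13] corresponds to omitting the squared bracket. Equation (5.3) reproduces the far-infrared ratio $8/15$ noted there and extends it through the whole crossover. At the break $\varkappa=1$ it equals $11/15$, where the geometric factor equals $1$.

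## 6 Broad box

### 6.1 The edge functions add

Let $C_{\rm SI}$ be the integral of $T$ over all of $\mathcal T$. The edge functions of Ref. [13] are $\mathcal E_-=F(a,a)$ and $\mathcal E_+$, the integral of $T$ over $u,v\le b$.

The box omits the regions $\min(u,v)<a$ and $\max(u,v)>b$. Their integrals are $C_{\rm SI}-\mathcal E_-$ and $C_{\rm SI}-\mathcal E_+$. Inclusion–exclusion gives

$$\widehat\omega=\mathcal E_-+\mathcal E_+-C_{\rm SI}+2\iint_{\mathcal T\cap\{u>b,\ v<a\}}T\,du\,dv .$$

The last region is empty when $b-a\ge1$, so

$$\widehat\omega=\mathcal E_-+\mathcal E_+-C_{\rm SI}\qquad\text{for all }k\le k_+-k_- .\tag{6.1}$$

In this range the product formula of Ref. [13] exceeds the true spectrum by exactly

$$\frac{\mathcal E_-\mathcal E_+}{C_{\rm SI}}-\widehat\omega=\frac{(C_{\rm SI}-\mathcal E_-)(C_{\rm SI}-\mathcal E_+)}{C_{\rm SI}}>0 .\tag{6.2}$$

The size of this error in the far infrared follows from two facts. First, $F(a,a)\sim\frac{16}{15}a^{-3}\ln^2a$ at large $a$ [13]. Second, $F(b,b)\le C_{\rm SI}-\mathcal E_+\le F(b-1,b-1)$. As $k\to0$, the relative error therefore tends to $1/(e^{6\Delta}-1)$.

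### 6.2 Scale-invariant interior

To compute $C_{\rm SI}$, cut off the two corners of $\mathcal T$ along $t=t_0$ and $t=1/t_0$, and let $t_0\to\infty$. On the first cut $y$ decreases by $6$, with $y\simeq-t_0$. There

$$W\simeq\frac1{9t_0^2},\qquad \nu\simeq-\frac{19}{12}t_0^2,\qquad K\to-\frac5{12},\qquad wS\to\frac13 .$$

Hence $\theta\to dy/27$, and each cut contributes $-2/9$. This gives

$$C_{\rm SI}=2\,\delta B-\frac49,\qquad \delta f\equiv\lim_{t_0\to\infty}\big[f(t_0)+f(-t_0)\big]-f(1^+)-f(-1).\tag{6.3}$$

At large $|y|$ we have $q_2N+q_1Q+q_0=\text{const}+270357/y+O(y^{-2})$. The first term of Eq. (4.16) therefore contributes $-540714/1058400$ to $\delta B$.

The other terms are evaluated in Appendix B. With $\ell=\ln(2+\sqrt3)$, they are

$$\delta Q(x)=\ell,\qquad \delta\Psi_b=\frac{\ell^2}{2},\qquad \delta\Gamma_b=-G,\qquad \delta\mathcal I=\ell G-Z_-,\qquad \delta\mathcal J=-\frac{58}{315}Z_++\frac{Z_+-Z_-}{224},\tag{6.4}$$

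where

$$G=\frac{\pi^2}{3}+\frac{\ell^2}{2}+2\ell\ln(1+\rho)-2\,\mathrm{Li}_2(-\rho),$$

$$Z_\pm=\frac{\ell^3}{3}+2\ell^2\ln(1\mp\rho)-4\ell\,\mathrm{Li}_2(\pm\rho)-4\,\mathrm{Li}_3(\pm\rho)+4\,\mathrm{Li}_3(\pm1).\tag{6.5}$$

The plateau amplitude is therefore

$$\boxed{\;C_{\rm SI}=-\frac{129319}{88200}+\frac{11933\sqrt3}{5292}\,\ell+\frac{146989}{132300}\,\ell^2+\left(\frac{4724}{315}\,\ell-\frac{124456\sqrt3}{11025}\right)G-\frac{1811\,Z_++75629\,Z_-}{5040}.\;}\tag{6.6}$$

The series in $\rho\simeq0.268$ converge quickly enough to be summed by hand. They give

$$\ell=1.3169578969,\qquad G=5.2860749022,\qquad Z_+=1.8573712097,\qquad Z_-=0.3439136794,$$

and hence $C_{\rm SI}=0.82224356$.

This agrees in every quoted digit with the value $0.822244$ found by numerical integration in Ref. [12]. Individual terms of Eq. (6.6) exceed $100$, so the agreement is a sensitive check of both $\theta$ and $B$.

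## 7 Summary and discussion

The radiation-era kernel is the exterior derivative of the one-form (4.4), whose integrals along the edges of a box can be performed in terms of trilogarithms. This gives the exact spectrum (4.18) for every width and wavenumber. It replaces the separate narrow and broad approximations and the fitted edge functions of Refs. [12, 13]. We have also obtained the crossover factor (5.3), the additive law (6.1) and the plateau constant (6.6).

Equation (3.3) supplies the bin-to-bin response needed in binned reconstructions [11]. Because $T\ge0$, applying it to step functions lying below and above a smooth curvature spectrum also gives rigorous bounds on the signal of that spectrum.

The terms of Eq. (4.18) cancel strongly for very small $k$ or $\Delta$, near $k=2k_+$, and when $a$ or $b$ is close to $\sqrt3$. A numerical implementation will need extended precision or a series expansion there. We have not run such an implementation. The comparison with Ref. [12] does not involve $g$, whose derivation rests on the polynomial identities of Appendix A. Our results assume Gaussian statistics and $c_s^2=1/3$ in exact radiation domination, and we leave other backgrounds to future work.

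## Appendix A: Polynomial coefficients

**Lines of constant $u$.** Write $f_i=f^{(2)}N+f^{(1)}Q+f^{(0)}$, and let $\mathcal Dp=yp+(y^2-m)p'$. Differentiating Eq. (4.11) shows that $\dot V_i=yf_i$ if

$$\begin{aligned}\mathcal Dp_2&=yf^{(2)},\\ \mathcal Dp_1+\gamma-2\,\frac{(y^2-m)p_2-(1-m)p_2(1)}{y^2-1}&=yf^{(1)},\\ \mathcal Dp_0-\frac{(y^2-m)p_1-(1-m)\,y\,p_1(1)}{y^2-1}&=yf^{(0)}.\end{aligned}\tag{A.1}$$

The quotients are polynomials. Since $\mathcal Dy^n=(n+1)y^{n+1}-nm\,y^{n-1}$, the system is triangular and can be solved from the highest power down.

For $i=1$:

$$15p_2=3y^4+4my^2+8m^2,\qquad 15p_1=-6y^3+(3-8m)y,\qquad 15p_0=3y^2-3+4m,\qquad \gamma=\tfrac25+\tfrac m3 .$$

For $i=2$:

$$\begin{aligned}35p_2&=5y^6+6my^4+8m^2y^2+16m^3,\\ 35p_1&=-10y^5+\left(\tfrac52-12m\right)y^3+\left(5+\tfrac{19}4m-16m^2\right)y,\\ 35p_0&=5y^4-\left(\tfrac52-6m\right)y^2-\tfrac52-\tfrac{19}4m+8m^2,\\ \gamma&=\tfrac27+\tfrac15m+\tfrac14m^2 .\end{aligned}$$

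For $i=3$:

$$\begin{aligned}315p_2&=35y^8+40my^6+48m^2y^4+64m^3y^2+128m^4,\\ 315p_1&=-70y^7+\left(\tfrac{35}3-80m\right)y^5+\left(\tfrac{35}2+\tfrac{205}{12}m-96m^2\right)y^3+\left(35+\tfrac{125}4m+\tfrac{269}8m^2-128m^3\right)y,\\ 315p_0&=35y^6-\left(\tfrac{35}3-40m\right)y^4-\left(\tfrac{245}{18}+\tfrac{205}{12}m-48m^2\right)y^2-\tfrac{35}6-\tfrac{325}{18}m-\tfrac{269}8m^2+64m^3,\\ \gamma&=\tfrac29+\tfrac17m+\tfrac3{20}m^2+\tfrac5{24}m^3 .\end{aligned}$$

For $i=4$:

$$\begin{aligned}p_2&=\tfrac{16}3(y^2+6+2m),& p_1&=-\tfrac{15}2y^3-\left(\tfrac{163}6+\tfrac{45}4m\right)y,\\ p_0&=\tfrac{15}2y^2-\tfrac{47}3+\tfrac{45}4m,& \gamma&=\tfrac{224}3-\tfrac{33}2m-\tfrac{45}4m^2 .\end{aligned}$$

For $i=5$:

$$\begin{aligned}p_2&=0,& p_1&=\tfrac{85}4y^3+\left(29+\tfrac{255}8m\right)y,\\ p_0&=-\tfrac{85}4y^2+\tfrac{309}4-\tfrac{255}8m,& \gamma&=-27+29m+\tfrac{255}8m^2 .\end{aligned}$$

At $m=0$ and for $i\le4$, these solutions obey $\gamma=2p_2(1)$. Equation (A.1) then reduces to $U_i'=f_i$.

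**The sides.** The bracket in Eq. (4.14) equals $\mathcal F+(b_2N+b_1Q+b_0)/5040$, where

$$\begin{aligned}b_2&=8000y^7-40560y^6+10928y^5+22560y^4+720y^3-720y^2+1440y-512,\\ b_1&=-16000y^6+81120y^5-21846y^4-43770y^3-1997y^2+2925y-432,\\ b_0&=8000y^5-40560y^4+10918y^3+21210y^2+1287y-855 .\end{aligned}$$

The polynomials in Eq. (4.16) are

$$\begin{aligned}q_2&=-240000y^6-140400y^5+54384y^4+60192y^3+8384y^2-312960y-3202880,\\ q_1&=480000y^5+280800y^4-229293y^3-192159y^2-135874y+622842,\\ q_0&=-240000y^4-140400y^3+174909y^2+131967y+4865 .\end{aligned}$$

They have $q_2(-1)=-2986944$ and $q_1(-1)=596650$. In these terms, Eq. (4.16) reads

$$1058400\,(B-\mathcal J)=S(q_2N+q_1Q+q_0)-2\sqrt3\,q_2(-1)\,\Gamma_b+2\sqrt3\,q_1(-1)\,Q(x)+1175912\,\Psi_b+7936320\,\mathcal I .$$

This form shows that $B$ is continuous at the resonance, where $S=2\sqrt3$ and $Q+Q(x)$ is regular.

Let $\mathcal Lq=(3-y)q-(1-y)(5-y)q'$. The statement $dB=\theta$ is then equivalent to three polynomial identities, which hold by direct expansion:

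$$\begin{aligned}\mathcal Lq_2+7936320&=210\,b_2,\\ \mathcal Lq_1+1175912-2\,\frac{(5-y)q_2-6q_2(-1)}{1+y}&=210\,b_1,\\ \mathcal Lq_0-\frac{(5-y)q_1-6q_1(-1)}{1+y}&=210\,b_0 .\end{aligned}\tag{A.2}$$

## Appendix B: Integrals for the plateau

Treat $\ell>0$ as a free parameter, with $\rho=e^{-\ell}$, $\sigma=\tanh(\ell/2)$ and $\epsilon=(t-1)/\sigma$. The physical case is $\sigma=1/\sqrt3$. Equation (4.5) gives

$$\phi_1=\frac{4t\sinh^2(\ell/2)}{(t-1)^2},\qquad \phi_2=\sigma^2,\qquad \phi_3=x^2,\qquad 2Q=\ln\left|\frac{1-x^2}{1-\sigma^2}\right|.$$

Write $\langle f\rangle=\int_1^\infty[f(t)+f(-t)]\,dt/t$. Then $\delta\mathcal I=\langle N\rangle$ and $\delta\mathcal J=\langle\mathcal F\rangle$. The averages of $N$, $D$ and $\mathrm{Li}_2(\phi_2)-\mathrm{Li}_2(\phi_3)$ all vanish as $\ell\to0$.

At $t=\pm\infty$, $1^+$ and $-1$ we have $x=\sigma$, $\infty$ and $0$ respectively. Hence $\delta Q(x)=2Q(\sigma)=\ell$.

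The duplication and inversion formulae for $\mathrm{Li}_2$ give

$$\langle Q\rangle=\delta\Psi_b=\frac{\pi^2}{12}-\frac14\left[\mathrm{Li}_2(\rho^2)+\mathrm{Li}_2(\rho^{-2})\right]=\frac{\ell^2}{2}.$$

At fixed $t$,

$$\partial_\ell D=-2Q\coth\frac\ell2,\qquad \partial_\ell\left[\mathrm{Li}_2(\phi_2)-\mathrm{Li}_2(\phi_3)\right]=2Q\left(\coth\frac\ell2-\tanh\frac\ell2\right).$$

Averaging and integrating in $\ell$ yields $\langle D\rangle=-Z_+$ and $\langle\mathrm{Li}_2(\phi_2)-\mathrm{Li}_2(\phi_3)\rangle=Z_+-Z_-$, where

$$Z_+=\int_0^\ell s^2\coth\frac s2\,ds,\qquad Z_-=\int_0^\ell s^2\tanh\frac s2\,ds .$$

Expanding the integrands in $e^{-s}$ gives Eq. (6.5).

For general $\sigma$, replace $3(1+x)$ by $2(1+x)/(1-\sigma^2)$ in $\Gamma_b$. Let $h=\ln[4/(1-\sigma^2)]=\ell+2\ln(1+\rho)$. The inversion, reflection and Landen identities give

$$\Gamma_b(1^+)=\frac{7\pi^2}{12}-\frac{h^2}{4},\qquad \Gamma_b(-1)=\frac{\pi^2}{12}-\frac{h^2}{4},\qquad \Gamma_b(\pm\infty)=\frac{\pi^2}{6}+\frac{\ell^2}{4}-\frac{\ell h}{2}-\frac{h^2}{4}+\mathrm{Li}_2(-\rho).$$

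It follows that $\delta\Gamma_b=-G$.

Finally, $\partial_\ell Q=\partial_\lambda Q(x)=1/[\sigma(1+y)]$, which implies

$$(\partial_\ell+\partial_\lambda)N=\partial_\lambda(N-\Gamma_b).$$

This identity also holds across the resonance $t=e^\ell$. The derivative on the left is tangent to that line, and $N-\Gamma_b$ is continuous. Integrating over $\lambda$ gives $\partial_\ell\langle N\rangle=-\delta\Gamma_b=G$. Since $dG/d\ell=\ell\tanh(\ell/2)$, one integration by parts yields $\langle N\rangle=\ell G-Z_-$. This completes Eq. (6.4).
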